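\documentclass{svjour3}
\usepackage{amsmath}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Splash in an inhomogeneous gas in one dimension: A min--max formula and closed-form exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the splash produced by releasing energy at the boundary between a vacuum and a cold gas of density $\rho_0x^{-\beta}$. The energy left in the medium decays as $t^{-\delta_s}$, and for the inhomogeneous gas $\delta_s$ has so far been found by numerical shooting. We prove that the Euler equation has exactly one self-similar splash for every $\beta<1$ and every adiabatic index $\gamma>1$, and that $\delta_s$ decreases strictly with $\beta$. The exponent is given by a min--max formula, which yields rigorous bounds of any desired accuracy. As $\beta\to1$, it vanishes as $\frac{\gamma+1}{4(\gamma-1)}(1-\beta)^2$, with a logarithmic correction that we also calculate. For the hard point gas, $\gamma=3$, we find $\delta_s=7-4\sqrt3$ at $\beta=(\sqrt3-1)/2$, together with the density, velocity and temperature in closed form.
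\end{abstract}

\section{Introduction}

A sudden release of energy in a cold gas drives a strong shock, behind which the flow becomes self-similar~\cite{landau,sedov}. When the gas surrounds the source, as in the blast problem, conservation of energy fixes the growth of the shock. When the source is next to a vacuum, as in the splash problem, the escaping gas carries energy away. The energy of the medium then decays as $E(t)\sim t^{-\delta_s}$. The similarity is of the second kind, and $\delta_s$ is selected by requiring that the flow cross a sonic point smoothly~\cite{zr,bk}.

For a homogeneous gas, this is the classical problem of the impulsive load~\cite{zeldovich,adamskii,zr}, which has an explicit solution when $\gamma=7/5$~\cite{hafele,zr}. Chakraborti, Dhar and Krapivsky studied it for the hard point gas, which has $\gamma=3$~\cite{cdk}. For an initial density $\rho_0x^{-\beta}$, Yalinewich and Remorov computed the exponent numerically for $\beta<0$, and noted the bounds that follow from conservation of energy and momentum~\cite{yr}. Kumar and Rajesh computed it for $\gamma=3$ and $\beta=0,0.1,\dots,0.8$, and found agreement with molecular dynamics simulations~\cite{kr}.

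Both studies of the inhomogeneous gas use shooting. They do not establish that an exponent exists for every $\beta$ or that it is unique, and they do not give its behavior near the limiting value $\beta=1$. Rigorous constructions of self-similar shocks are available in other settings, such as the converging shock~\cite{jls}, but we know of none for this problem.

In this paper, we prove existence and uniqueness for all $\gamma>1$ and $\beta<1$, and express $\delta_s$ through a min--max formula. Formulae of this type are known for the speed of reaction-diffusion fronts~\cite{hr}, and we borrow the idea from there. For the gas of Ref.~\cite{kr}, we obtain algebraic bounds on the whole range of $\beta$, the exact value
\begin{equation}
\delta_s=7-4\sqrt3\quad\text{at}\quad\beta=\tfrac12(\sqrt3-1),
\end{equation}
and the expansion, for $\beta\to1$,
\begin{equation}
\delta_s=\tfrac12(1-\beta)^2-\tfrac12(1-\beta)^3+3(1-\beta)^4\ln(1-\beta)+O\big((1-\beta)^4\big).\label{intro}
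\end{equation}

The paper is organized as follows. In Sec.~\ref{model}, we reduce the Euler equation to one first order equation. In Sec.~\ref{exact}, we state and prove the main result. In Sec.~\ref{results}, we derive the bounds, the limit $\beta\to1$, the closed-form values and the profiles. We conclude in Sec.~\ref{summary}.

\section{\label{model}Model and continuity equations}

An ideal gas with adiabatic index $\gamma>1$ is initially cold and at rest in $x>0$, with density $\rho_0x^{-\beta}$, $\beta<1$. The region $x<0$ is empty. The shock is at $R(t)=A_0t^\alpha$, with $\alpha>0$. We use the abbreviations
\begin{equation}
\begin{gathered}
\nu=1-\alpha,\qquad\mu=\alpha(1-\beta),\qquad\delta=2\nu-\mu=2-\alpha(3-\beta),\\
q=1+\delta-\nu=2\nu+\alpha\beta,\qquad h=\frac{\gamma-1}{\gamma+1},\qquad\omega=\frac{1-\beta}{3-\beta}.
\end{gathered}
\end{equation}
Both $h$ and $\omega$ lie in $(0,1)$. The energy of the medium scales as $R^{1-\beta}\dot R^2\propto t^{-\delta}$, so $\delta_s$ is the value of $\delta$ for which a solution exists.

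We label a fluid element by the mass $m$ to its left. The specific volume $v=1/\rho$, velocity $u$ and pressure $p$ obey
\begin{equation}
\partial_tv=\partial_mu,\qquad\partial_tu+\partial_mp=0,\qquad\partial_t(pv^\gamma)=0.
\end{equation}
Let $\eta=(1-\beta)m/(\rho_0R^{1-\beta})$, so that the shock is at $\eta=1$ and the vacuum at $\eta=0$. Substituting
\begin{equation}
u=\dot R\,U(\eta),\qquad p=\rho_0R^{-\beta}\dot R^2P(\eta),\qquad v=\rho_0^{-1}R^\beta W(\eta),
\end{equation}
we obtain (compare Ref.~\cite{krief})
\begin{equation}
\mu U'=\alpha\beta W-\mu\eta W',\qquad\mu P'=\nu U+\mu\eta U',\qquad\mu\eta\,(\ln PW^\gamma)'=\kappa,\label{ode}
\end{equation}
where $\kappa=(\gamma-1)\alpha\beta-2\nu$. The Rankine--Hugoniot conditions and the vacuum condition are
\begin{equation}
U(1)=P(1)=1-h,\qquad W(1)=h,\qquad P(\eta\to0)=0.\label{bc}
\end{equation}
By a \emph{splash} we mean a value $\alpha>0$ and a continuously differentiable solution of Eqs.~\eqref{ode} and \eqref{bc} on $0<\eta\le1$ with $P,W>0$. The constant $A_0$ is arbitrary. The rescaled position and the scaling functions of Ref.~\cite{kr} for density, velocity and temperature are
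\begin{equation}
\xi=x/R=U+\eta W,\qquad\widetilde G=1/W,\qquad\widetilde V=U,\qquad\widetilde Z=\gamma PW.\label{euler}
\end{equation}
Equation~\eqref{ode} gives $\xi'=W/(1-\beta)>0$. With $e=U^2/2+PW/(\gamma-1)$, it also gives the balance of momentum and energy,
\begin{equation}
\mu(P-\eta U)=(\nu-\delta)\int_\eta^1U\,d\eta',\qquad\mu(\eta e-PU)=\delta\int_\eta^1e\,d\eta'.\label{balance}
\end{equation}

We now define
\begin{equation}
\theta=-\frac{\ln\eta}{\mu},\qquad s=\frac{\eta^2W}{\gamma P},\qquad y=\frac{\eta U}{P},\qquad Q=-\frac{t\,\partial_tp}{p}.
\end{equation}
Here $s$ is the squared Mach number of the gas relative to a line of constant $\eta$, so the sonic point is at $s=1$. The definition of $Q$, with the first and third of Eqs.~\eqref{ode}, gives
\begin{equation}
\frac{d\ln P}{d\theta}=q-Q,\qquad\frac{d\ln W}{d\theta}=\frac Q\gamma-\alpha\beta,\qquad\frac{dU}{d\theta}=-\frac{\eta WQ}{\gamma}.\label{quad}
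\end{equation}
The second of Eqs.~\eqref{ode} becomes
\begin{equation}
(1-s)Q=q+\nu y.\label{alg}
\end{equation}
From Eq.~\eqref{quad},
\begin{equation}
\frac{ds}{d\theta}=s\Big(\frac{\gamma+1}{\gamma}Q-2\Big),\qquad\frac{dy}{d\theta}=y(Q-1-\nu)-sQ.\label{sy}
\end{equation}
Differentiating Eq.~\eqref{alg} where $s\ne1$ and eliminating $y$, we find
\begin{equation}
(1-s)\frac{dQ}{d\theta}=(Q-1)(Q-1-\delta)+\frac{sQ(Q-\gamma)}{\gamma}-B,\label{Q}
\end{equation}
where
\begin{equation}
B=\nu(\nu-\delta)=\tfrac14\big[\omega^2(2-\delta)^2-\delta^2\big].\label{B}
\end{equation}
At the shock, $s=h/(1+h)$, $y=1$ and $Q=(1+h)(1+\delta)$. Thus, for given $\delta$, the inhomogeneity enters only through the additive constant $B$. The rest of the analysis depends on this fact.

Finally, we set $z=(1+h)s-h$ and $Q=(1+h)(1+X)$. The shock is at $z=0$, $X=\delta$, and the sonic point is at $z=1$. The equations become
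\begin{equation}
\frac{dz}{d\theta}=2X(h+z),\qquad(1-z)\frac{dX}{d\theta}=H(X,z)-B,\label{zX}
\end{equation}
with
\begin{equation}
\begin{gathered}
H(X,z)=a_0X+a_1X^2-h(\delta+z),\\
a_0=3h-(1+h)\delta+(1-2h)z,\qquad a_1=1+3h+(1-h)z.
\end{gathered}
\end{equation}
Wherever $X>0$, we may use $z$ as the independent variable:
\begin{equation}
2(h+z)(1-z)\frac{dX}{dz}=f(X,z)\equiv a_0+a_1X-\frac{B+h(\delta+z)}{X}.\label{abel}
\end{equation}

\section{\label{exact}Exact solution of the exponent $\delta_s$}

For $0<\delta\le1$, a \emph{trial function} is a positive, continuously differentiable function $Y$ on $[0,1]$ with $Y(0)=\delta$. For any positive $Y$, let
\begin{equation}
\cB_\delta[Y](z)=H(Y,z)-2(h+z)(1-z)YY'.
\end{equation}
Our main result is the following.

\begin{theorem}
Let $\gamma>1$. For $0<\delta\le1$, the two extrema over trial functions
\begin{equation}
\Phi(\delta)=\max_Y\min_{0\le z\le1}\cB_\delta[Y](z)=\min_Y\max_{0\le z\le1}\cB_\delta[Y](z)\label{minmax}
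\end{equation}
are attained and are equal. For every $\beta<1$ there is exactly one splash. Its profile is analytic behind the shock, and $\delta_s$ is the only root in $(0,1)$ of
\begin{equation}
4\Phi(\delta)+\delta^2=\Big(\frac{1-\beta}{3-\beta}\Big)^2(2-\delta)^2.\label{main}
\end{equation}
The exponent $\delta_s$ is continuous and strictly decreasing in $\beta$, and $\alpha$ is strictly increasing.
\end{theorem}

\subsection{\label{sonic}The solution through the sonic point}

In this subsection and the next, $\delta\in(0,1]$ and $B\ge0$ are independent parameters. We introduce $\tau$ by $dz/d\tau=2(h+z)(1-z)$, so that $dX/d\tau=f$, and $\tau\to+\infty$ as $z\to1$ from either side. For $X>0$ and $z\ge0$,
\begin{equation}
\partial_Xf>a_1>1.\label{repel}
\end{equation}

The function $f(X,1)$ increases from $-\infty$ to $+\infty$, so it has one positive zero. This point is a hyperbolic saddle of the analytic system for $(X,z)$, and its unstable direction is along the line $z=1$. The stable manifold of such a saddle is an analytic curve tangent to the stable eigenvector~\cite{cl}. It is therefore the graph of an analytic solution $X_B(z)$ of Eq.~\eqref{abel} near $z=1$.

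Uniformly in $z\ge0$, $f$ is negative for small $X$ and positive for large $X$. Hence $X_B$, continued away from $z=1$ in either direction, stays between two positive constants, and it exists for all $z\ge0$. For large $z$, Eq.~\eqref{abel} reads
\begin{equation*}
X'=-\frac{(1+X)[(1-h)X-h]}{2Xz}+O(z^{-2}),
\end{equation*}
and so
\begin{equation}
X_B(z)=\frac{h}{1-h}+O\big(z^{-(1-h)/2}\big).\label{far}
\end{equation}
By Eq.~\eqref{repel}, the distance from $X_B$ to any other positive solution grows at least as $e^\tau$. Thus $X_B$ is the only solution that remains positive and bounded as $z\to1$, from either side.

The same argument gives a comparison principle. Let $Y$ be positive and continuously differentiable on $[z_1,1]$, with $0\le z_1<1$. Then
\begin{equation}
\cB_\delta[Y]\ge B\ \text{ on }[z_1,1]\quad\Longrightarrow\quad Y\ge X_B\ \text{ on }[z_1,1].\label{comp}
\end{equation}
Indeed, the hypothesis means $dY/d\tau\le f(Y,z)$. The difference $D=X_B-Y$ then obeys $dD/d\tau\ge D$ whenever $D\ge0$, so a positive $D$ would become unbounded. If the hypothesis is strict at $z_1$, then $Y(z_1)>X_B(z_1)$, since otherwise $D$ would become positive. Both statements also hold with the inequalities reversed.

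\subsection{\label{formula}The min--max formula}

Direct substitution of two trial functions gives
\begin{align}
\cB_\delta[\delta]&=2h\delta(1+\delta)+(1+\delta)\big[(1-h)\delta-h\big]z,\label{const}\\
\cB_\delta[\delta+z/2]&=h\delta(1+2\delta)+\Big[\frac{1+3h}{2}\delta+(1-h)\delta^2\Big]z\nonumber\\
&\quad+\Big[\frac{1+h}{4}+(2-h)\delta\Big]z^2+\frac{3-h}{4}z^3.\label{lin}
\end{align}
The second expression is positive and increasing in $z$.

For $B'>B$, we apply Eq.~\eqref{comp} to $X_{B'}$ with parameter $B$, and to $X_B$ plus a constant with parameter $B'$. Using Eq.~\eqref{repel}, we obtain
\begin{equation*}
X_B(0)<X_{B'}(0)\le X_B(0)+(B'-B)\big/\min_{[0,1]}X_{B=0}.
\end{equation*}
Hence $X_B(0)$ is continuous and strictly increasing in $B$. It is less than $\delta$ at $B=0$ by Eq.~\eqref{lin}, and greater than $\delta$ for large $B$ by Eq.~\eqref{const}. There is therefore exactly one $B>0$ with $X_B(0)=\delta$. We call it $\Phi(\delta)$, and write $X$ for the corresponding solution.

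If a trial function had $\cB_\delta[Y]>\Phi$ everywhere, the strict comparison would give $Y(0)>X(0)$, which is false. Likewise, $\cB_\delta[Y]<\Phi$ cannot hold everywhere. Thus
\begin{equation}
\min_z\cB_\delta[Y]\le\Phi(\delta)\le\max_z\cB_\delta[Y],\label{sandwich}
\end{equation}
with equality for $Y=X$. This proves Eq.~\eqref{minmax}. In particular, $\Phi\ge h\delta(1+2\delta)$.

Next, let $w=z+\delta+\Phi/h$, so that $f=a_0+a_1X-hw/X$. We claim that
\begin{equation}
hw/9\le X\le\delta+z/2\le w/2\qquad(0\le z\le1).\label{apriori}
\end{equation}
The last inequality follows from $\Phi\ge h\delta$. For the middle one, take $Y=\delta+z/2$. By Eqs.~\eqref{lin} and \eqref{sandwich}, $\cB_\delta[Y]-\Phi$ is non-positive up to some $z_1$ and non-negative beyond it. Beyond $z_1$, Eq.~\eqref{comp} gives $X\le Y$. Before $z_1$, we have $dY/d\tau\ge f(Y,z)$ and $Y(0)=X(0)$, so the usual forward comparison gives $X\le Y$. It follows that $X\le3/2$ and $a_0+a_1X\le9$. If $hw/X>9$ at some $z<1$, then $X$ decreases while $w$ increases, so $dX/d\tau$ stays below a negative constant. This contradicts $X>0$ and proves the first inequality.

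To find how $\Phi$ depends on $\delta$, we use $X+\epsilon$ as a trial function at $\delta+\epsilon\le1$, with $\epsilon>0$. Equation~\eqref{abel} gives
\begin{equation}
\cB_{\delta+\epsilon}[X+\epsilon]=\Phi(\delta)+\epsilon\Big\{(X+\epsilon)\big[2h+(1-h)z\big]+\frac{hw}{X}-h\Big\}.
\end{equation}
By Eq.~\eqref{apriori}, the expression in braces lies between $h$ and $12$. Hence
\begin{equation}
h\epsilon\le\Phi(\delta+\epsilon)-\Phi(\delta)\le12\epsilon.\label{slope}
\end{equation}
Equation~\eqref{apriori} at $z=0$ also shows that $\Phi\le9\delta$.

The left side of Eq.~\eqref{main} thus increases continuously from $0$ to a value above $1$, while the right side decreases from $4\omega^2$ to $\omega^2<1$. There is exactly one root in $(0,1)$. It is continuous and strictly increasing in $\omega$, and hence strictly decreasing in $\beta$. At the root, $1-\alpha=(\delta+\sqrt{\delta^2+4\Phi})/2$, which increases with $\delta$. It remains to show that splashes correspond one to one to roots.

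\subsection{\label{unique}Uniqueness of the splash}

Consider any splash. We first show that $U$ vanishes somewhere. Suppose that $U>0$ throughout. Since $P\to0$, the momentum balance in Eq.~\eqref{balance} forces $\nu\le\delta$, and then $P\le\eta U$. As $\mu=2\nu-\delta>0$, we have $\delta\ge\nu>0$ and $q\ge1$. Equation~\eqref{alg} now shows that $s<1$ and $Q>0$ throughout, so $U\le U(1)$ by Eq.~\eqref{quad}. Therefore $\eta PW=\gamma sP^2/\eta\le\gamma\eta U^2$, and $\eta e\to0$. This contradicts the energy balance, which gives $\mu\eta e\ge\delta\int_\eta^1e\,d\eta'$.

Let $\eta_0$ be the largest zero of $U$. Evaluating Eq.~\eqref{balance} at $\eta_0$ gives the familiar bounds~\cite{zr,yr}
\begin{equation}
0<\delta<\nu<1,\qquad\text{so that}\quad B>0,\quad0<q<1.\label{range}
\end{equation}

Let $0\le\theta<\theta_s$ be the maximal interval on which $s<1$, where $\theta_s$ may be infinite. By Eq.~\eqref{alg}, it includes the point $\eta_0$. On this interval, Eqs.~\eqref{alg} and \eqref{sy} give $dy/d\theta=\delta-\nu<0$ at $y=1$, and $dy/d\theta=-sq/(1-s)<0$ at $y=0$. Hence $y\le1$ on the interval, and $y<0$ on the part of it with $\eta<\eta_0$.

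By Eq.~\eqref{alg}, $y\le1$ is equivalent to $\delta+z\ge X(1-z)$. This implies $H\le C|X|$ for $|X|\le1$, with a constant $C$. Since $0<1-z<2$, there is an $\epsilon>0$ such that
\begin{equation}
dX/d\theta\le-B/4\qquad\text{whenever }|X|\le\epsilon\text{ and }\theta<\theta_s.\label{down}
\end{equation}
Suppose that $X$ reaches zero before $\theta_s$. It then stays negative and is eventually below $-\epsilon$. As $ds/d\theta=2Xs$, we have $\theta_s=\infty$, and $s$ decays exponentially. For $\eta<\eta_0$,
\begin{equation*}
\frac{d\ln P}{d\theta}=-\frac{\nu y+sq}{1-s}\ge-\frac{sq}{1-s}.
\end{equation*}
The right side is integrable, so $P$ does not tend to zero. This contradicts Eq.~\eqref{bc}. Thus $X>0$ for $\theta<\theta_s$. Also, $\theta_s$ is finite. Otherwise Eq.~\eqref{down} would force $X>\epsilon$ for all $\theta$, and $s$ would grow exponentially.

So $z$ increases from $0$ to $1$, and $X(z)$ is a positive solution of Eq.~\eqref{abel}. It is bounded because the profile is continuously differentiable. By Sec.~\ref{sonic}, it equals $X_B$. The shock condition $X(0)=\delta$ then gives $B=\Phi(\delta)$, which is Eq.~\eqref{main}. Since $X_B(1)>0$, $z$ continues to increase through $1$, and the same argument gives $X=X_B$ for $z>1$. Equations~\eqref{zX} and \eqref{quad} now determine the whole profile.

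\subsection{Existence of the splash}

Conversely, let $\delta$ be the root of Eq.~\eqref{main}, and set $\alpha=(2-\delta)/(3-\beta)$. Then $\mu>0$ and $\nu=(\mu+\delta)/2>0$. Since $B=\Phi(\delta)>0$, we also have $\nu>\delta$ and $q<1$.

With $X=X_B$, we solve the first of Eqs.~\eqref{zX} from $z=0$. The solution is analytic, exists for all $\theta\ge0$, and grows exponentially. This defines $s$ and $Q$, which obey Eq.~\eqref{Q}. We define $y$ by Eq.~\eqref{alg}. As $\nu\ne0$, both of Eqs.~\eqref{sy} hold.

We then obtain $P$ from the first of Eqs.~\eqref{quad} with $P(1)=1-h$, and set $W=\gamma sP/\eta^2$ and $U=yP/\eta$. The other two of Eqs.~\eqref{quad} follow from Eq.~\eqref{sy}, so Eq.~\eqref{ode} holds. The shock conditions follow from $z=0$, $X=\delta$. Finally, $Q\to\gamma>q$ by Eq.~\eqref{far}, so $P\to0$. This completes the proof of the theorem.

\section{\label{results}Results}

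\subsection{Bounds on the exponent}

Any trial function gives a rigorous error bar. Suppose that for some $\delta$ and $Y$, the function $\cB_\delta[Y]$ is within $\epsilon$ of the right side of Eq.~\eqref{B} on all of $[0,1]$. Then Eqs.~\eqref{sandwich} and \eqref{slope} give
\begin{equation}
|\delta_s-\delta|\le\epsilon/h.
\end{equation}
Polynomials approximate $X$ and $X'$ uniformly, so $\epsilon$ can be made arbitrarily small with polynomial $Y$. The simplest choices, Eqs.~\eqref{const} and \eqref{lin}, give
\begin{equation}
h\delta(1+2\delta)\le\Phi(\delta)\le2h\delta(1+\delta),
\end{equation}
where the upper bound requires $\delta\le(\gamma-1)/2$. In particular, $\delta_s\le\omega^2/h$ for all $\beta$ and $\gamma$.

Sharper bounds follow from the Mach number $M=\sqrt s$, whose value at the shock is $M_0=\sqrt{(\gamma-1)/(2\gamma)}$. For $\gamma=3$, we have $M^2=(1+2z)/3$ and $M_0=1/\sqrt3$. The trial function $Y=\delta+j(M-M_0)/(1+M)$, with $j\ge0$, gives
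\begin{align}
\cB_\delta[Y]&=\delta\Big(1+\delta-\frac{j}{1+\sqrt3}\Big)+\frac34\,\frac{M-M_0}{1+M}\,L,\\
L&=\Pi\big[(\delta+j)^2-1\big]+2j(1+\delta-2M_0j).\label{L}
\end{align}
Here $\Pi=(M+M_0)(1+M)$ increases from $\Pi_0=2M_0(1+M_0)$ at the shock to $\Pi_1=2(1+M_0)$ at the sonic point.

For $\delta<1$ and $\Pi\ge\Pi_0$, $L$ is increasing in $j$ on $[0,2]$, negative at $j=0$ and positive at $j=2$. Let $j_0$ and $j_1$ be the roots in $(0,2)$ of the quadratic $L=0$ at $\Pi=\Pi_0$ and $\Pi=\Pi_1$. Since $L$ is linear in $\Pi$, the larger root makes $L\ge0$ for all $z$, and the smaller makes $L\le0$. Hence
\begin{equation}
1+\delta-\frac{\max(j_0,j_1)}{1+\sqrt3}\le\frac{\Phi(\delta)}{\delta}\le1+\delta-\frac{\min(j_0,j_1)}{1+\sqrt3}.\label{tight}
\end{equation}
The two bounds coincide at $\delta=7-4\sqrt3$. Table~\ref{tab} shows that the exponents of Ref.~\cite{kr} lie between them.

\begin{table}
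\centering
\caption{\label{tab}The bounds in Eq.~\eqref{tight}, evaluated at the values of $\delta_s$ tabulated in Ref.~\cite{kr}, and the ratio $B/\delta$ that these values give through Eq.~\eqref{B}.}
\begin{tabular}{lccccc}
\hline
$\beta$&0&0.2&0.4&0.6&0.8\\
\hline
Lower bound&0.807&0.768&0.721&0.650&0.563\\
$B/\delta$&0.820&0.776&0.722&0.657&0.577\\
Upper bound&0.826&0.779&0.724&0.677&0.630\\
\hline
\end{tabular}
\end{table}

\subsection{The limit $\beta\to1$}

As $\beta\to1$, $\delta_s\to0$, so we need $\Phi$ for small $\delta$. All constants in this subsection depend only on $\gamma$. Let $\sigma=X/w$ and $\varphi=1/2-\sigma$, and let $w_0=\delta+\Phi/h$ be the value of $w$ at the shock. Equation~\eqref{apriori} gives $h/9\le\sigma\le1/2$ and $2\delta\le w_0\le9\delta/h$. From Eq.~\eqref{abel},
\begin{equation}
w\frac{d\sigma}{dw}=\frac{a_0+a_1\sigma w-h/\sigma-2\sigma(h+z)(1-z)}{2(h+z)(1-z)}.
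\end{equation}
We restrict $w$ to $w_0\le w\le w_1=w_0+1/2$, where $z=w+O(\delta)$ and the denominator is $2h+O(w)$ and bounded away from zero. In the numerator, $3h-h/\sigma-2h\sigma=-2h(\varphi+2\varphi^2/\sigma)$. The remaining terms add up to $(1+h)w/2+O(\delta+w\varphi+w^2)$. Therefore
\begin{equation}
\frac{d}{dw}\Big(\frac\varphi w\Big)=\frac{2\varphi^2}{\sigma w^2}-\frac{1+h}{4hw}+O\Big(\frac{\delta}{w^2}+\frac\varphi w+1\Big).\label{phi}
\end{equation}
The right side is at least $-C/w$. Integrating from $w$ to $w_1$ gives $0\le\varphi/w\le C'(1+|\ln w|)$. With this estimate, the first and last terms on the right of Eq.~\eqref{phi} have integrals that are bounded uniformly in $\delta$. Integrating from $w_0$ to $w_1$, we obtain
\begin{equation}
\frac{\varphi(w_0)}{w_0}=\frac{1+h}{4h}\ln\frac1\delta+O(1).
\end{equation}
The shock condition is $w_0=2\delta+2w_0\varphi(w_0)$. Since $\Phi=h(w_0-\delta)$,
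\begin{equation}
\Phi(\delta)=h\delta+2(1+h)\delta^2\ln\frac1\delta+O(\delta^2).
\end{equation}
Substituting in Eq.~\eqref{main}, we find
\begin{equation}
\delta_s=\frac{\omega^2}{h}-\frac{4(1+h)}{h^3}\,\omega^4\ln\frac1\omega+O(\omega^4).\label{asym}
\end{equation}
The leading term is $\frac{\gamma+1}{4(\gamma-1)}(1-\beta)^2$. For $h=1/2$, Eq.~\eqref{asym} reduces to Eq.~\eqref{intro}. The logarithm shows that $\delta_s$ has no power series in $1-\beta$.

\subsection{Closed-form values of the exponent}

The flow behind the shock is isentropic when $\kappa=(\gamma-1)\alpha\beta-2(1-\alpha)$ vanishes. Along the family of splashes, $\kappa$ is negative for $\beta\le0$. By the theorem, it is continuous and strictly increasing on $[0,1)$, and it tends to $\gamma-1$ as $\beta\to1$. Thus, for each $\gamma$, there is exactly one $\beta_*\in(0,1)$ at which the splash is isentropic. Isentropic flows in one dimension obey a linear equation in the hodograph plane~\cite{landau}, and the same simplification occurs here.

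At $\beta_*$, we have $q=2\gamma\nu/(\gamma-1)$. Define
\begin{equation}
\zeta=-\frac{(\gamma-1)y}{2\gamma M},\qquad l=\frac{\gamma+1}{2(\gamma-1)},\qquad r=\frac1\nu-l.
\end{equation}
Equation~\eqref{range} becomes $l+1<r<l+2$. Equations~\eqref{alg} and \eqref{sy} give $(1-M^2)Q=q(1-M\zeta)$ and
\begin{equation}
\frac{d\zeta}{d\theta}=\frac{\nu M(1-\zeta^2)}{1-M^2},\qquad\frac{dM}{d\theta}=\frac{M\,[2l\nu(1-M\zeta)-1+M^2]}{1-M^2}.
\end{equation}
So $\zeta$ increases from $-M_0$ at the shock to $1$ at the sonic point, and $M(\zeta)$ obeys the Riccati equation
\begin{equation*}
(1-\zeta^2)M'=(r+l)(M^2-1)+2l(1-M\zeta).
\end{equation*}
The substitution
\begin{equation}
(r+l)M=r+l\zeta-(1-\zeta^2)\chi'/\chi\label{sub}
\end{equation}
turns it into $(1-\zeta^2)\chi''-2(r+\zeta)\chi'+l(l-1)\chi=0$.

The exponents of this equation at $\zeta=1$ are $0$ and $-r$. A singular solution has $(1-\zeta^2)\chi'/\chi\to2r$, whereas $M\to1$ requires the limit to be zero. Hence, up to a constant factor,
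\begin{equation}
\chi(\zeta)={}_2F_1\Big(1-l,\,l;\,1+r;\,\frac{1-\zeta}{2}\Big).
\end{equation}
Evaluating Eq.~\eqref{sub} at the shock, we find that $r$ satisfies
\begin{equation}
r(1-M_0)-2lM_0=(1-M_0^2)\,\frac{\chi'(-M_0)}{\chi(-M_0)}.\label{hyper}
\end{equation}
In terms of $r$, the exponents are
\begin{equation}
\beta_*=\frac{2l-1}{r+l-1},\qquad\alpha=1-\frac1{r+l},\qquad\delta_s=\frac{l+2-r}{l+r}.
\end{equation}

For $\gamma=3,5/3,7/5,\dots$, the number $l$ is an integer and $\chi$ is a polynomial. Equation~\eqref{hyper} is then a polynomial equation for $r$, and $\delta_s$ is an algebraic number. For $\gamma=3$, $\chi=1$ and $r=1+\sqrt3$. For $\gamma=5/3$, $\chi\propto r+\zeta$, and the only nonzero root is $r=1+6/\sqrt5$. Thus
\begin{align}
\gamma&=3:&\beta_*&=\frac{\sqrt3-1}{2},&\delta_s&=7-4\sqrt3=0.071796\ldots,\\
\gamma&=\frac53:&\beta_*&=\frac{9\sqrt5-15}{8},&\delta_s&=9-4\sqrt5=0.055728\ldots.
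\end{align}
The first value lies between those given in Ref.~\cite{kr} for $\beta=0.3$ and $\beta=0.4$, namely $0.0804$ and $0.0673$.

A second family follows from Eq.~\eqref{const}, which is independent of $z$ when $\delta=(\gamma-1)/2$. Then $\Phi=2\delta^2$ and $\nu=2\delta$. For $1<\gamma<2$, this gives
\begin{equation}
\beta=\frac{7-5\gamma}{4-2\gamma},\qquad\alpha=2-\gamma,\qquad\delta_s=\frac{\gamma-1}{2}.
\end{equation}
Here $Q\equiv\gamma$ and the velocity is linear in $x$. Flows of this kind are classical~\cite{sedov}, and we record the family mainly as a check. At $\beta=0$, it gives the known solution with $\gamma=7/5$ and $\alpha=3/5$~\cite{hafele,zr}.

\subsection{Behavior of thermodynamic quantities}

For $\gamma=3$ and $\beta=\beta_*$, we have $\alpha=\sqrt3-1$, and the whole profile is elementary. In terms of a parameter $0<\varrho\le1$,
\begin{equation}
\begin{gathered}
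\xi=(3-\sqrt3)\varrho-(2-\sqrt3)\varrho^{-\beta_*},\\
\widetilde G=2\varrho,\qquad\widetilde V=\frac{\sqrt3}{2}\varrho-\beta_*\varrho^{-\beta_*},\qquad\widetilde Z=\frac34\varrho^2.
\end{gathered}
\end{equation}
Substitution shows that these functions satisfy the Euler equation, the shock conditions at $\varrho=1$ and the vacuum condition as $\varrho\to0$. By the theorem, they are the splash.

The tail of the splatter can be found for all $\beta$ and $\gamma$. By Eq.~\eqref{far}, $Q-\gamma$ is integrable in $\theta$. Hence $P\propto e^{(q-\gamma)\theta}$ and $s\propto e^{(\gamma-1)\theta}$ as $\theta\to\infty$, while $y\simeq-\gamma s/\nu$ by Eq.~\eqref{alg}. It follows that $U\propto-e^{\nu\theta}$ and $\eta W\simeq-\nu U$. Using Eq.~\eqref{euler}, we find that $\xi\to-\infty$ and
\begin{equation}
\widetilde G\propto|\xi|^{-3+\delta_s/(1-\alpha)},\qquad\widetilde V\simeq\frac\xi\alpha,\qquad\widetilde Z\propto|\xi|^{2-(\gamma-1)/(1-\alpha)}.
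\end{equation}
For $\gamma=3$, the three conditions imposed at $\xi\to-\infty$ in Refs.~\cite{cdk,kr} therefore follow from the vanishing of the pressure alone. Also, the region $x\ge0$ corresponds to a fixed closed interval of $\eta$ that excludes $0$. Its energy is thus finite and exactly proportional to $t^{-\delta_s}$.

\section{\label{summary}Summary and Discussion}

We studied the self-similar splash in a gas with initial density $\rho_0x^{-\beta}$. When the Euler equation is written for the rate of decay of the pressure as a function of the Mach number, the inhomogeneity appears only as an additive constant. This led to a comparison principle and to the min--max formula, Eq.~\eqref{minmax}. For each $\gamma$, one function $\Phi$ then determines the exponent for all $\beta<1$. We proved that the splash exists and is unique, and that $\delta_s$ decreases with $\beta$. We also obtained rigorous bounds, the expansion near $\beta=1$, and closed-form values.

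The results have two limitations. First, we have not found an elementary expression for $\Phi$ at general $\delta$. The explicit solutions lie on two curves in the $(\gamma,\beta)$ plane. Second, the theorem concerns self-similar solutions of the Euler equation. We have not proved that general initial conditions, or the underlying particle system, converge to them. For the hard point gas, the evidence for this comes from the simulations of Refs.~\cite{cdk,kr}. The explicit profile at $\beta=(\sqrt3-1)/2$ would be a convenient benchmark for measuring the rate of convergence, and a natural starting point for a stability analysis.

\end{document}
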